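\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\bv}{{\bf v}}
\newcommand{\bu}{{\bf u}}
\newcommand{\be}{{\bf e}}
\newcommand{\bd}{{\bf d}}
\newcommand{\vol}{{\rm vol}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\huge \bf A Short Proof of the Characterization}

\medskip
\centerline{\huge \bf of the Planar Five-Fold Lattice Tiles}

\vspace{0.8cm}
\centerline{\begin{minipage}{12.5cm}
{\bf Abstract.} In 2017, Zong determined the convex domains which admit a five-fold lattice tiling of the plane: apart from parallelograms and centrally symmetric hexagons, they form two families of octagons and one family of decagons. His proof is a long case analysis. This paper gives a short and self-contained proof. The multiplicity of a tiling is a sum of determinants of edge vectors, and these determinants can be grouped into positive integers. The octagons are then read off from a partition of five into four parts, and the decagons from one quadratic equation. The same argument shows that the multiplicities two, three and four produce no new tiles.
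\end{minipage}}

\vspace{0.8cm}
\noindent
{\Large\bf 1. Introduction}

\bigskip\noindent
By a classical theorem of Fedorov \cite{fedo}, the convex domains whose translates along a lattice tile the plane are the parallelograms and the centrally symmetric hexagons. More shapes appear if the plane may be covered several times, a variant which goes back to Furtw\"angler \cite{furt}.

Let $P$ be a {\it convex domain}, that is, a compact convex subset of $\mathbb{E}^2$ with interior points, and let $\Lambda$ be a lattice. The family $P+\Lambda$ is a {\it $k$-fold lattice tiling}, and $P$ is a {\it $k$-fold lattice tile}, if each point of the plane lies in at least $k$ of the translates and in the interiors of at most $k$ of them. Being a $k$-fold lattice tile is an affine invariant.

In 1994, Bolle \cite{boll} found a criterion for $P+\Lambda$ to be a tiling of some unspecified multiplicity. Kolountzakis \cite{kolo} reproved and extended it by Fourier analysis. In 2017, Yang and Zong \cite{yz1} deduced from a theorem on multiple packings that {\it a convex domain outside Fedorov's list needs multiplicity at least five}, and they gave an octagon and a decagon attaining this value. Zong \cite{zong5} then found all five-fold lattice tiles. Later he treated multiplicity six by the same method \cite{zong6} (see also \cite{zong56}), and Yang and Zong \cite{yz3} showed that no further five-fold tiles arise from non-lattice translation sets.

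\smallskip
The purpose of this paper is to give a new proof of the two theorems of \cite{zong5}.

\medskip\noindent
{\bf Theorem 1 (Zong).} {\it The convex five-fold lattice tiles of the plane are exactly the parallelograms, the centrally symmetric hexagons, and the non-singular affine images of the following polygons:

\smallskip\noindent
{\bf A.} the octagons with vertices $\pm(-\alpha,-\frac32)$, $\pm(1-\alpha,-\frac32)$, $\pm(1+\alpha,-\frac12)$, $\pm(1-\alpha,\frac12)$, where $0<\alpha<\frac14$;

\smallskip\noindent
{\bf B.} the octagons with vertices $\pm(\beta,-2)$, $\pm(1+\beta,-2)$, $\pm(1-\beta,0)$, $\pm(\beta,1)$, where $\frac14<\beta<\frac13$;

\smallskip\noindent
{\bf C.} the centrally symmetric convex decagons whose edge midpoints are $\bu_1=(0,1)$, $\bu_2=(1,1)$, $\bu_3=(\frac32,\frac12)$, $\bu_4=(\frac32,0)$, $\bu_5=(1,-\frac12)$ and $\bu_{i+5}=-\bu_i$.}

\medskip\noindent
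{\bf Theorem 2 (Zong).} {\it Let the points $\bu_i$ be as in {\bf C}, choose a point $\bv_1$, and put $\bv_{i+1}=2\bu_i-\bv_i$. Then $\bv_1,\ldots,\bv_{10}$ are the successive vertices of a decagon of type {\bf C} if and only if $\bv_1$ is interior to the quadrilateral $W$ with vertices $(-\frac12,1)$, $(-\frac12,\frac34)$, $(-\frac23,\frac23)$, $(-\frac34,\frac34)$.}

\medskip
The proof in \cite{zong5} excludes polygons with fourteen or more edges by studying the tiling around a vertex, and has a separate argument for dodecagons. It finds the decagons by a search in coordinates, one branch of which has nineteen subcases. It finds the octagons by a second case analysis, which also uses the lower bound of \cite{yz1}. Here all of these steps are replaced by regrouping the terms of one area formula. No earlier result on multiple tilings is assumed, and the lower bound of \cite{yz1} comes out of the argument.

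Several ingredients are known, although we prove them below. Lemma 1 is Bolle's criterion. Formula (1) is the planar case of the volume formula for zonotopes (see \cite{shep}). The congruence and parity statements of Lemma 2, and the integrality statement (10), are essentially in Liu \cite[Section 4]{liu}, where they are used to decide whether a polygon is a multiple tile at all. From \cite{zong5} we keep the distinction between tiles with and without a lattice edge, the use of integer heights above such an edge, and the lattice polygon formed by the doubled edge midpoints. Equation (8) has the form of Gauss's pentagon formula and is derived in the same way (see \cite{svv}). What is new is the grouping of the area into integers and its use in Lemmas 3--5.

\vspace{0.6cm}
\noindent
{\Large\bf 2. Basic Results}

\bigskip\noindent
Throughout, $\Lambda=\mathbb{Z}^2$, congruences are taken modulo $\Lambda$, and $[{\bf a},{\bf b}]$ is the determinant of two vectors. Let $N({\bf x})$ count the members of $P+\Lambda$ which contain ${\bf x}$. Then $P+\Lambda$ is a $k$-fold tiling exactly when $N=k$ outside the closed nowhere dense set $\partial P+\Lambda$. In that case, integrating $N$ over the unit square gives $k=\vol(P)$.

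For a convex $2m$-gon $P_{2m}$ symmetric about the origin ${\bf o}$, we number the vertices $\bv_i$ anticlockwise, with indices modulo $2m$, so that $\bv_{i+m}=-\bv_i$. The edge from $\bv_i$ to $\bv_{i+1}$ is called $G_i$, and its midpoint is called $\bu_i$. We put
$$\be_i=\bv_{i+1}-\bv_i,\qquad \bd_i=\be_i+\be_{i+1}=2\bu_{i+1}-2\bu_i,\qquad a_{ij}=[\be_i,\be_j].$$
Convexity gives $a_{ij}>0$ for $0<j-i<m$, and symmetry gives $a_{j,m+1}=a_{1j}$.

The triangles $\bv_1\bv_j\bv_{j+1}$ with $2\le j\le m$ dissect one half of $P_{2m}$, and their areas are $\frac12[\be_1+\cdots+\be_{j-1},\be_j]$. Hence
$$\vol(P_{2m})=\sum_{1\le i<j\le m}a_{ij}.\eqno(1)$$
For $0<j-i<m$ we also have
$$[\bd_i,\bd_j]=a_{ij}+a_{i,j+1}+a_{i+1,j}+a_{i+1,j+1}>0,\eqno(2)$$
since the first term is positive and the others are non-negative.

For $m=4$, the group $a_{23}+a_{24}+a_{34}$ in (1) equals $[\bd_2,\bd_3]$, so
$$\vol(P_8)=a_{12}+a_{13}+a_{14}+[\bd_2,\bd_3].\eqno(3)$$
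For $m=5$, the ten terms of (1) fall into the groups $a_{12}+a_{13}+a_{23}$, \ $a_{24}+a_{25}+a_{34}+a_{35}$ and $a_{45}+a_{14}+a_{15}$, so
$$\vol(P_{10})=[\bd_1,\bd_2]+[\bd_2,\bd_4]+[\bd_4,\bd_5].\eqno(4)$$

The following criterion is also the starting point of \cite{zong5}. Its proof is included only for completeness.

\medskip\noindent
{\bf Lemma 1 (Bolle \cite{boll}).} {\it For a convex domain $P$, the family $P+\Lambda$ is a multiple tiling if and only if $P$ is a centrally symmetric polygon and, once its center is moved to ${\bf o}$, each edge $G_i$ satisfies at least one of the following conditions:

\noindent
{\bf (a)} $2\bu_i=\bv_i+\bv_{i+1}\in\Lambda$;

\noindent
{\bf (b)} $\be_i\in\Lambda$, and the line containing $G_i$ meets $\frac12\Lambda$.}

\medskip\noindent
{\bf Proof.} In a multiple tiling, each extreme point ${\bf x}$ of $P$ lies on the boundary of another translate $P+{\bf z}$, since otherwise $N$ would jump across $\partial P$ near ${\bf x}$. Only finitely many ${\bf z}$ can occur; fix one. Unless ${\bf x}$ is one of the at most four extreme points on the supporting lines parallel to ${\bf z}$, the segment from ${\bf x}-{\bf z}$ to ${\bf x}$ is a full chord of $P$. There are at most two such chords, because the middle one of three would be a chord of the parallelogram spanned by the other two, and its ends would not be extreme. Thus $P$ is a polygon.

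Now let $P$ be any convex polygon, and let $G'$ be the edge or vertex opposite to an edge $G$. At a generic point of a line parallel to $G$, the jump of $N$ across the line is the difference between the numbers of members of $G+\Lambda$ and of $G'+\Lambda$ through that point. So $P+\Lambda$ is a multiple tiling if and only if, for every $G$, these two families cover each point other than their endpoints equally often. Comparing total lengths modulo $\Lambda$, we see that $G'$ must be as long as $G$ for every $G$. Hence $P$ must be centrally symmetric.

Let the center be ${\bf o}$, so that $G_i'=G_i-2\bu_i$. Some member of $G_i'+\Lambda$ has to lie on the line containing $G_i$. This means that $2\bu_i+s\be_i\in\Lambda$ for some real $s$, or equivalently that the line meets $\frac12\Lambda$. Then $G_i'+\Lambda=G_i+s\be_i+\Lambda$. Put $H=\{t\in\mathbb{R}: t\be_i\in\Lambda\}$. The point $\bv_i+t\be_i$ lies in
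$$f(t)=\sharp\{h\in H:\ t-1\le h\le t\}$$
members of $G_i+\Lambda$, and the condition on $G_i$ becomes $f(t)=f(t-s)$ for almost all $t$. If $1\in H$, then $f$ is constant almost everywhere and the condition holds; this is (b). If $1\notin H$, then $f$ jumps upward exactly at the points of $H$, so the condition holds if and only if $s\in H$; this is (a). \hfill{$\Box$}

\vspace{0.6cm}
\noindent
{\Large\bf 3. Technical Lemmas}

\bigskip\noindent
In this section, {\it $P_{2m}+\Lambda$ is a $k$-fold tiling with $m\ge4$ and $k\le5$}, and $r$ is the number of lattice vectors among $\be_1,\ldots,\be_m$. The choice of the first vertex is free.

\medskip\noindent
{\bf Lemma 2.} {\it Every vertex is congruent to $\bv_1$ or to $-\bv_1$. Moreover, $2\bv_1\notin\Lambda$ and $m-r$ is odd.}

\medskip\noindent
{\bf Proof.} By Lemma 1, $\bv_{i+1}\equiv\pm\bv_i$ for all $i$, which is the first claim. If $2\bv_1\in\Lambda$, then all $\be_i$ are lattice vectors, and (1) gives $k\ge\binom m2\ge6$. So the classes of $\bv_1$ and $-\bv_1$ are different. The sequence $\bv_1,\bv_2,\ldots,\bv_{m+1}=-\bv_1$ therefore changes class an odd number of times, and it does so exactly at the $m-r$ steps with $\be_i\notin\Lambda$. \hfill{$\Box$}

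\medskip\noindent
{\bf Lemma 3.} {\it If $r=0$, then all $\bd_i$ belong to $\Lambda$, and $m=5$.}

\medskip\noindent
{\bf Proof.} Every edge satisfies (a), so $\bd_i=2\bu_{i+1}-2\bu_i\in\Lambda$. By Lemma 2, $m$ is odd. Suppose that $m\ge7$, and consider the five positive integers
\begin{align*}
[\bd_1,\bd_2]&=a_{12}+a_{13}+a_{23}, & [\bd_2,\bd_4]&=a_{24}+a_{25}+a_{34}+a_{35},\\
[\bd_6,\bd_7]&=a_{67}+a_{68}+a_{78}, & [\bd_2,\bd_6]&=a_{26}+a_{27}+a_{36}+a_{37},\\
&& [\bd_4,\bd_6]&=a_{46}+a_{47}+a_{56}+a_{57}.
\end{align*}
(For $m=7$, read $a_{68}=a_{16}$ and $a_{78}=a_{17}$.) The right-hand sides consist of distinct terms of (1), and $a_{45}$ is not among them. Hence $k>5$, a contradiction. \hfill{$\Box$}

\medskip\noindent
{\bf Lemma 4.} {\it If $r=0$, then $k=5$ and $P_{2m}$ is a linear image of a decagon of type {\bf C}.}

\medskip\noindent
{\bf Proof.} By Lemma 3 and (2), the numbers $c_i=[\bd_i,\bd_{i+1}]$ are positive integers, with $c_{i+5}=c_i$. Formula (4) holds for every choice of the first vertex, so
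$$[\bd_i,\bd_{i+2}]=k-c_{i-1}-c_{i+2}\eqno(5)$$
for all $i$. The left-hand side is a positive integer. Taking $i=j+2$, we get
$$c_{j-1}+c_{j+1}\le k-1\eqno(6)$$
for all $j$. In particular, $k\ge3$.

Any three plane vectors satisfy $[{\bf b},{\bf c}]\,{\bf a}+[{\bf a},{\bf b}]\,{\bf c}=[{\bf a},{\bf c}]\,{\bf b}$. Thus
$$c_{i+1}\bd_i+c_i\bd_{i+2}=(k-c_{i-1}-c_{i+2})\,\bd_{i+1}.\eqno(7)$$
Put $i=1$ and take the determinant of both sides with $\bd_4$. Since $[\bd_1,\bd_4]=[\bd_4,\bd_6]$, formula (5) turns the result into
$$c_2(k-c_3-c_1)+c_1c_3=(k-c_5-c_3)(k-c_1-c_4),$$
that is,
$$k^2-k\sum_{i=1}^5c_i+\sum_{i=1}^5c_ic_{i+1}=0.\eqno(8)$$

Write $c_i=1+t_i$ with integers $t_i\ge0$, and put $S=\sum_{i=1}^5t_i$ and $T=\sum_{i=1}^5t_it_{i+1}$. Then (8) and (6) give
$$k^2-5k+5=(k-2)S-T,\qquad 0\le 2T=\sum_{j=1}^5t_j(t_{j-1}+t_{j+1})\le(k-3)S,$$
and therefore
$$\tfrac12(k-1)S\le k^2-5k+5\le(k-2)S.\eqno(9)$$
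For $k=3$ this requires $S\le-1$, and for $k=4$ it requires $\frac12\le S\le\frac23$. Both are impossible. So $k=5$ and $2S\le5\le3S$, whence $S=2$ and $T=3S-5=1$. This means that two cyclically consecutive $t_i$ equal one and the others vanish. Choose the first vertex so that
$$(c_1,c_2,c_3,c_4,c_5)=(2,1,1,1,2).$$

For $i=1,2,3$, relation (7) now reads
$$\bd_1+2\bd_3=2\bd_2,\qquad \bd_2+\bd_4=2\bd_3,\qquad \bd_3+\bd_5=2\bd_4.$$
Apply the linear map which sends $\bd_2$ to $(1,-1)$ and $\bd_3$ to $(0,-1)$. Then $\bd_1,\ldots,\bd_5$ become
$$(2,0),\quad(1,-1),\quad(0,-1),\quad(-1,-1),\quad(-2,-1).$$
Their sum $(0,-4)$ equals $2\bu_6-2\bu_1=-4\bu_1$. Hence $\bu_1=(0,1)$, and $\bu_{i+1}=\bu_i+\frac12\bd_i$ yields the other midpoints listed in {\bf C}. \hfill{$\Box$}

\medskip\noindent
{\bf Lemma 5.} {\it If $r\ge1$, then $k=5$ and $P_{2m}$ is a linear image of an octagon of type {\bf A} or {\bf B}.}

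\medskip\noindent
{\bf Proof.} We first note that
$$[{\bf g},2\bv_1]\in\mathbb{Z}\quad\mbox{whenever ${\bf g}\in\Lambda$ is parallel to an edge $G_i$.}\eqno(10)$$
Indeed, in both cases of Lemma 1 the line containing $G_i$ has a point $\frac12{\bf z}$ with ${\bf z}\in\Lambda$. So $[{\bf g},2\bv_i]=[{\bf g},{\bf z}]$ is an integer, and $2\bv_i\equiv\pm2\bv_1$ by Lemma 2.

After renumbering and applying an element of ${\rm SL}_2(\mathbb{Z})$, we have $\be_1=(\ell,0)$ with a positive integer $\ell$. For $2\le j\le m$, let $h_j=a_{1j}/\ell>0$ be the second coordinate of $\be_j$. By (10) with ${\bf g}=(1,0)$, the second coordinate of $2\bv_1$ is an integer. Each $\be_j$ is congruent to ${\bf o}$ or $\pm2\bv_1$, so the $h_j$ are integers too. By (1),
$$5\ge k>\ell\,(h_2+\cdots+h_m)\ge3\ell.$$
Thus $\ell=1$ and $h_2+\cdots+h_m\le4$.

If $\be_j\in\Lambda$ with $2\le j\le m$, then $h_j\ge2$. For otherwise $\be_1,\be_j$ would be a basis of $\Lambda$, in which $2\bv_1$ has the coordinates $[2\bv_1,\be_j]$ and $[\be_1,2\bv_1]$. These are integers by (10), contrary to Lemma 2. It follows that
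$$(m-1)+(r-1)\le h_2+\cdots+h_m\le4.$$
Since $m+r$ is odd, we get $m+r\le5$. Hence $m=4$ and $r=1$.

The edges $G_2$, $G_3$, $G_4$ now satisfy (a), so $\bd_2,\bd_3\in\Lambda$. With $c=[\bd_2,\bd_3]$, formula (3) expresses $k$ as a sum of four positive integers:
$$k=h_2+h_3+h_4+c.\eqno(11)$$
If $h_2=h_4$, then $\bd_2$ and $\bd_3$ have the same second coordinate $h_2+h_3$, which therefore divides $c$; so $c\ge2$. If $h_2\ne h_4$, we may assume $h_2>h_4$, since reflecting the octagon in the $y$-axis interchanges these two numbers; so $h_2\ge2$. In either case (11) forces $k=5$, and
$$(h_2,h_3,h_4,c)=(1,1,1,2)\quad\mbox{or}\quad(2,1,1,1).$$

The lattice is no longer needed. A real shear $(x,y)\mapsto(x+sy,y)$ preserves $\be_1$, the $h_j$ and $c$, and we choose it so that $\bd_3=(-1,2)$. The value of $c$ then gives $\bd_2=(0,2)$ in the first case and $\bd_2=(-1,3)$ in the second. Recall that $\be_3=\bd_2-\be_2$, $\be_4=\bd_3-\be_3$ and $\bv_1=-\frac12(\be_1+\be_2+\be_3+\be_4)$.

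In the first case write $\be_2=(2\alpha,1)$. Then
$$\be_3=(-2\alpha,1),\qquad\be_4=(2\alpha-1,1),\qquad\bv_1=(-\alpha,-\tfrac32).$$
Convexity amounts to $a_{23}=4\alpha>0$ and $a_{34}=1-4\alpha>0$. This is type {\bf A}.

In the second case write $\be_2=(-2\beta,2)$. Then
$$\be_3=(2\beta-1,1),\qquad\be_4=(-2\beta,1),\qquad\bv_1=(\beta,-2).$$
Convexity amounts to $a_{23}=2-6\beta>0$ and $a_{34}=4\beta-1>0$. This is type {\bf B}. \hfill{$\Box$}

\vspace{0.6cm}
\noindent
{\Large\bf 4. Proofs of the Theorems}

\bigskip\noindent
{\bf Proof of Theorem 1.} By Lemma 1, a convex five-fold lattice tile is a centrally symmetric $2m$-gon. If $m\le3$, it is a parallelogram or a hexagon. If $m\ge4$, Lemmas 4 and 5 show that it is an affine image of a polygon of type {\bf A}, {\bf B} or {\bf C}.

Conversely, a parallelogram or a centrally symmetric hexagon tiles once with some lattice, and hence five times with any lattice containing that one with index five.

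In types {\bf A} and {\bf B} we have $\be_1=(1,0)$, and $G_1$ lies on the line $y=-\frac32$ or $y=-2$, so $G_1$ satisfies (b). The points $2\bu_2$, $2\bu_3$, $2\bu_4$ are $(2,-2)$, $(2,0)$, $(1,2)$ in type {\bf A}, and $(2,-2)$, $(1,1)$, $(0,3)$ in type {\bf B}, so $G_2$, $G_3$, $G_4$ satisfy (a). The opposite edges follow by symmetry. In type {\bf C} every edge satisfies (a). By Lemma 1, each of these polygons forms a multiple tiling with $\mathbb{Z}^2$, whose multiplicity is the area of the polygon. By (3), the area is $1+1+1+2=5$ in type {\bf A} and $2+1+1+1=5$ in type {\bf B}. In type {\bf C} the numbering is clockwise, so (4) applies with the signs reversed and gives $2+2+1=5$. \hfill{$\Box$}

\medskip\noindent
{\bf Remark.} Section 3 assumed only $k\le5$ and concluded that $k=5$. So it also proves the result of Yang and Zong \cite{yz1} that every convex two-, three- or four-fold lattice tile of the plane is a parallelogram or a centrally symmetric hexagon.

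\bigskip\noindent
{\bf Proof of Theorem 2.} If $\bv_1=(x,y)$, then $\bv_2,\ldots,\bv_6$ are
$$(-x,2-y),\quad(2+x,y),\quad(1-x,1-y),\quad(2+x,y-1),\quad(-x,-y).$$
Thus the $\bv_i$ always form a closed centrally symmetric polygonal line with edge midpoints $\bu_i$. Define $\be_i$ and $\bd_i$ as before. For $i=1,\ldots,5$, the determinants $[\be_i,\be_{i+1}]$ are
$$4y-4,\quad-2x-2y,\quad2x+1,\quad2y-2x-3,\quad2x-4y+4.\eqno(12)$$

The $\bu_i$ run clockwise, so for a convex decagon all five numbers are negative. Conversely, suppose they are negative. Then the line turns clockwise at every vertex, and the direction of $\bd_i$ lies strictly between those of $\be_i$ and $\be_{i+1}$. So the $\be_i$ make as many full turns as the fixed vectors $\bd_i=2\bu_{i+1}-2\bu_i$, namely one, and the line bounds a convex decagon.

Finally, the last four expressions in (12) vanish on the four sides of $W$, and they are all negative exactly in its interior. There $y<1$, so the first expression is negative as well. \hfill{$\Box$}

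\end{document}
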